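\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hdeg}{\operatorname{hdeg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Effective stability of Ratliff-Rush filtrations]{Effective Stability of Ratliff-Rush Filtrations of Ideals and Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puthenpurakal and Zulfeqarr proved that the ideals $r(I^n,M)=\bigcup_k(I^{n+k}M:I^kM)$ form a stable $I$-filtration when $I$ is regular and $M$ is faithful. We bound the point at which stability begins, for arbitrary $I$ and $M$. If $I$ is $\m$-primary and $\dim M=d$, the bound is at most $D^{2^{d-1}}$, where $D$ is given by extended degrees. The same bound gives a $k$ with $r(I^n,M)=(I^{n+k}M:I^kM)$ for every $n$. The exponent previously available, even for a Cohen-Macaulay ring $M=R$, was $3(d-1)!-1$. We also construct ideals in regular local rings which force the exponent to be at least $\frac14\,3^{\lfloor (d-5)/3\rfloor}$ in both problems. So the optimal exponent grows exponentially with $d$. As applications we improve the general bounds on Hilbert coefficients and answer a question of Rossi and Swanson in the negative.
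\end{abstract}
\maketitle

\section*{Introduction}
\noindent Let $I$ be an ideal in a Noetherian ring $R$ and let $M$ be a finitely generated $R$-module. In \cite{PZ} Puthenpurakal and Zulfeqarr introduced the ideals
$$r(I^n,M)=\bigcup_{k\ge 1}(I^{n+k}M:I^kM).$$
For $M=R$ these are the Ratliff-Rush ideals $\wt{I^n}$. Their main result \cite[5.9]{PZ} says that if $I$ is regular and $\ann M=0$, then $r(I^{n+1},M)=I\cdot r(I^n,M)$ for $n\gg0$. Without these hypotheses the equality holds modulo $\q=(H^0_I(M):M)$, see \cite[7.3]{PZ}. The proof gives no bound on $n$. This paper is about two problems: how large must $n$ be, and how large must $k$ be in order that $r(I^n,M)=(I^{n+k}M:I^kM)$?

Let $(R,\m)$ be local and $I$ an $\m$-primary ideal. Bounds for $k$ in terms of postulation numbers are due to Elias \cite{E} and to \cite[8.7, 8.12]{PZ}. For $M=R$ of positive depth, Rossi, Trung and Trung \cite[2.1]{RTT} showed that the regularity of the associated graded ring controls both problems. When $R$ is Cohen-Macaulay of dimension $d\ge2$ and $e=e(I)$, the estimate of Rossi, Trung and Valla \cite{RTV} then gives the bound
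$$e^{2(d-1)!-1}(e-1)^{(d-1)!}.$$
Linh \cite{Li} and Dung and Hoa \cite{DH} extended the regularity estimate to modules. They use an extended degree $D(I,M)$ in place of $e$, and their exponent is again $3(d-1)!-1$. These are the best general bounds of this kind that we know; see \cite{MP} for bounds involving higher Hilbert coefficients.

We replace the factorial exponent by $2^{d-1}$. Define
$$\beta_1(D)=D,\qquad \beta_{i+1}(D)=\binom{\beta_i(D)}{2}+1.$$
Then $\beta_d(1)=1$, and $\beta_d(D)\le 2(D/2)^{2^{d-1}}$ for $D\ge2$. A set of $s$ generators of $N=M/H^0_I(M)$ gives a map $R\to N^s$; let $C$ be its cokernel. If $M=R$ we can take $C=0$. In Theorem \ref{main} we prove that if $\dim M=d\ge1$, $J$ is a reduction of $I$ and $D=\max\{D(I,M),D(I,C)\}$, then
\begin{align*}
r(I^{n+1},M)&=J\cdot r(I^n,M)+\q &&\text{for all } n\ge\beta_d(D),\\
r(I^n,M)&=(I^{n+k}M:I^kM) &&\text{for all } n\ge1,\ k\ge \beta_d(D(I,M)).
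\end{align*}
The module $C$ cannot be left out (Example \ref{needC}). The main step is the inequality $\reg G_I(M)<\beta_d(D(I,M))$ of Theorem \ref{regbound}. For $d=3,4,5,6$ it lowers the exponents $5,17,71,359$ to $4,8,16,32$.

Next we show that a doubly exponential bound is unavoidable, even when $M=R$ is a regular local ring. Let $d\ge5$, $L\ge2$ and $T=L^{3^{\lfloor(d-5)/3\rfloor}}$. Theorem \ref{lower} gives an $\m$-primary ideal $I$ in a power series ring of dimension $d$ such that
$$e(I)\le 2^{11d}L^4,\qquad \wt I\ne(I^{T+1}:I^T),\qquad \wt{I^{n+1}}\ne I\,\wt{I^n}\ \text{ for some } n\ge T.$$
For either problem, let $c_d$ be the infimum of those $c$ for which a bound $\mathrm{const}(d)\cdot e(I)^c$ holds in all $d$-dimensional Cohen-Macaulay local rings. The two theorems give
$$\tfrac14\,3^{\lfloor(d-5)/3\rfloor}\le c_d\le 2^{d-1}.$$
Thus $\log c_d$ has order exactly $d$. We do not determine the precise base of the exponential.

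The sections are arranged as follows. Section one fixes notation. In section two we bound the index of stability by regularities, for any ideal in any Noetherian ring. Section three contains the inductive step, and section four the numerical bounds. In section five we transfer graded modules into Ratliff-Rush filtrations, and answer a question of Rossi and Swanson \cite[4.6]{RS}. The lower bound is proved in section six. The last section deals with Hilbert coefficients.

\section{Preliminaries}
\noindent Throughout, rings are commutative and Noetherian, and $M$ is a finitely generated $R$-module. In this section we collect the known facts that we need. Set
$$G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad G(M)=G_I(M)=\bigoplus_{n\ge0}I^nM/I^{n+1}M,$$
and $\wt{I^nM}=\bigcup_k(I^{n+k}M:_MI^k)$. Length is denoted by $\ell$.

\begin{s}\label{regfacts}
Let $E$ be a finitely generated graded module over a standard graded ring. We write $H^i(E)$ for local cohomology with respect to the ideal of elements of positive degree, and $E^\circ=E/H^0(E)$. The regularity of $E$ is $\reg E=\sup\{n+i: H^i(E)_n\neq0\}$; so $\reg 0=-\infty$. We use the following facts, see \cite{BS}.
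\begin{itemize}
\item[(a)] $E$ is generated in degrees $\le\reg E$. A polynomial ring has regularity $0$.
\item[(b)] If $0\to E'\to E\to E''\to0$ is exact, then $\reg E\le\max\{\reg E',\reg E''\}$ and $\reg E'\le\max\{\reg E,\reg E''+1\}$.
\item[(c)] If $x$ is $E$-regular of degree one, then $\reg E=\reg E/xE$.
\item[(d)] If $E$ is a $G$-module and $J$ is a reduction of $I$, acting through its image in $I/I^2$, then $E_{n+1}=JE_n$ for $n\ge\reg E$.
\end{itemize}
To get (d), apply (a) over the polynomial ring over $R/I$ whose variables map to generators of $J$. This change of rings is finite and does not alter $H^i(E)$.
\end{s}

\begin{s}\label{W}
Suppose $H^0_I(M)=0$. Then $\wt{I^nM}=I^nM$ for $n\gg0$, see \cite[7.5]{PZ}. So the natural map from $G(M)$ to $\wt G(M)=\bigoplus_{n\ge0}\wt{I^nM}/\wt{I^{n+1}M}$ is bijective in large degrees. Since $(\wt{I^{n+k}M}:_MI^k)=\wt{I^nM}$ for all $n,k$, we have $H^0(\wt G(M))=0$. Hence the kernel of the map is $H^0(G(M))$, and there is an exact sequence
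\begin{equation}\label{seqW}
0\longrightarrow G(M)^\circ\longrightarrow\wt G(M)\longrightarrow W\longrightarrow0,\qquad W_n=\frac{\wt{I^nM}}{I^nM+\wt{I^{n+1}M}}.
\end{equation}
Here $W_0=0$ and $W_n=0$ for $n\gg0$. If $W_n=0$ for all $n\ge m$, then descending induction gives $\wt{I^nM}=I^nM$ for $n\ge m$, and so $H^0(G(M))_n=0$ for $n\ge m-1$.

By \eqref{seqW}, $W$ embeds in $H^1(G(M))$. Therefore, as in \cite[2.1]{RTT},
\begin{equation}\label{rho}
\wt{I^nM}=I^nM\quad\text{for all } n\ge\max\{0,\reg G(M)\}.
\end{equation}
\end{s}

\begin{s}\label{extdeg}
Let $(R,\m)$ be local with infinite residue field, and let $I$ be $\m$-primary. An element $x\in I$, with image $x^*\in I/I^2$, is \emph{$M$-superficial} if $(0:_{G(M)}x^*)$ vanishes in large degrees. If $\depth M>0$, such an $x$ is $M$-regular and $(I^{n+1}M:_Mx)=I^nM$ for $n\gg0$.

We fix an \emph{extended degree} $D(I,-)$, see \cite{DGV}, \cite{Li} and \cite[1.4]{DH}. We use only that it is an integer-valued function on modules with these properties:
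\begin{itemize}
\item[(a)] $D(I,M)=D(I,M/H^0_\m(M))+\ell(H^0_\m(M))$.
\item[(b)] If $M\ne0$ and $\depth M>0$, then $D(I,M/xM)\le D(I,M)$ for some $M$-superficial $x\in I$.
\item[(c)] If $M$ is Cohen-Macaulay, then $D(I,M)$ is the multiplicity $e(I,M)$.
\end{itemize}
In particular $D(I,M)=\ell(M)$ if $M$ has finite length, and $D(I,M)\ge1$ if $M\ne0$. An example is the homological degree $\hdeg(I,-)$, computed over the completion.
\end{s}

\section{Stable Filtrations and Regularity}
\noindent In this section $R$, $I$ and $M$ are arbitrary. We identify the index of stability with an Artin-Rees number. Bounding such numbers by regularity is a familiar device, see \cite{T}.

\begin{s}\label{setup}
Set $N=M/H^0_I(M)$ and $\q=\ann N$. Choose generators $u_1,\dots,u_s$ of $N$, and put
$$\iota\colon R\longrightarrow N^s,\quad \iota(a)=(au_1,\dots,au_s),\qquad C=N^s/\iota(R).$$
The kernel of $\iota$ is $\q$. A power of $I$ kills $H^0_I(M)$, so $r(I^n,M)=r(I^n,N)$; see \cite[3.2]{PZ}. Also $aI^kN\subseteq I^{n+k}N$ if and only if $au_i\in(I^{n+k}N:_NI^k)$ for all $i$. Thus
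\begin{equation}\label{pull}
r(I^n,M)=(\wt{I^nN}:N)=\iota^{-1}\big((\wt{I^nN})^{\oplus s}\big).
\end{equation}
If $I$ is regular and $\ann M=0$, then $\q=0$.
\end{s}

\begin{theorem}\label{general}
Let $J$ be a reduction of $I$ and set $t=\max\{0,\reg G(N),\reg G(C)+1\}$. Then
$$r(I^{n+1},M)=J\cdot r(I^n,M)+\q\quad\text{for all } n\ge t.$$
\end{theorem}
\begin{proof}
Set $F_n=\iota(R)\cap I^nN^s$. The exact sequence
$$0\longrightarrow\bigoplus_{n\ge0}F_n/F_{n+1}\longrightarrow G(N)^s\longrightarrow G(C)\longrightarrow0$$
shows that its first term has regularity at most $t$. By \ref{regfacts}(d), $F_{n+1}=JF_n+F_{n+2}$ for all $n\ge t$. Fix $n\geq t$. Iterating, we get $F_{n+1}=JF_n+F_k$ for all $k>n$. The ideal $J$ contains a power of $I$, so the Artin-Rees lemma gives $F_k\subseteq JI^n\iota(R)\subseteq JF_n$ for $k\gg0$. Hence $F_{n+1}=JF_n$.

By \eqref{rho} and \eqref{pull} we have $r(I^n,M)=\iota^{-1}(F_n)$ for all $n\ge t$. The assertion follows on taking inverse images.
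\end{proof}

Some invariant such as $C$ is needed, even when $R$ and $M$ are Cohen-Macaulay.

\begin{example}\label{needC}
Let $K$ be a field, $R=K[[z^2,z^{2g+1}]]$, $M=K[[z]]$ and $I=z^2R$, where $g\geq1$. Then $e(I,R)=e(I,M)=2$ and $\reg G=\reg G(M)=0$. We have $r(I^n,M)=R\cap z^{2n}M$. So $z^{2g+1}$ lies in $r(I^g,M)$ but not in $I$, and $r(I^g,M)\ne I\cdot r(I^{g-1},M)$.
\end{example}

\section{Going Modulo a Superficial Element}
\noindent In this section and the next, $(R,\m)$ is local with infinite residue field and $I$ is $\m$-primary. As in \cite{RTV}, we follow Mumford's method of hyperplane sections \cite{Mu}. The factorial in \cite{RTV}, \cite{Li} and \cite{DH} comes from estimating a whole Hilbert function at each step. We avoid this by carrying the length of $H^0(G(M))$ through the induction. Caviglia and Sbarra \cite{CS} use a recursion on lengths in a similar spirit for homogeneous ideals. Here the recursion comes from \eqref{seqW}.

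\begin{s}
Let $\delta(M)$ be the least integer $m\ge0$ such that $\reg G(M)^\circ<m$. Set
$$\gamma(M)=\ell\big(H^0(G(M))\big),\qquad \sigma(M)=\delta(M)+\gamma(M).$$
If $M$ has finite length, then $\sigma(M)=\ell(M)$. If $M\neq0$, then $\sigma(M)\geq1$.
\end{s}

The first lemma is a form of a standard argument, compare \cite{DGV}.

\begin{lemma}\label{gaps}
Let $0\to Z\to E\to E''\to0$ be an exact sequence of finitely generated graded $G$-modules, with $E$ generated in degree $0$ and $\ell(Z)<\infty$. Suppose $m\ge0$ and $\reg E''<m$. Then
$$\ell(Z_{\ge n})\le\max\{0,\,m+\ell(Z)-n\}\quad\text{for all }n,$$
and $\reg E<m+\ell(Z)$.
\end{lemma}
\begin{proof}
Write $G$ as a quotient of a polynomial ring over $R/I$, and $E$ as a quotient of a free module $F$ over that ring, generated in degree $0$. The kernel of $F\to E''$ has regularity at most $m$ and maps onto $Z$. So $Z$ is generated in degrees $\le m$.

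The first inequality is trivial for $n\le m$. If $n>m$ and $Z_{\ge n}\ne0$, then $Z_m,\dots,Z_{n-1}$ are all nonzero, so $\ell(Z_{\ge n})\le\ell(Z)-(n-m)$. In particular $Z_n=0$ for $n\ge m+\ell(Z)$, which gives the second inequality.
\end{proof}

\begin{proposition}\label{step}
Let $M\ne0$ have positive depth, let $x\in I$ be $M$-superficial, and set $\sigma=\sigma(M/xM)$. Let $E=G(M)^\circ/x^*G(M)^\circ$ and $Z=H^0(E)$. Then
\begin{itemize}
\item[\rm(a)] $E^\circ\cong G(M/xM)^\circ$, and $\ell(Z_{\ge n})\le\max\{0,\sigma-n\}$ for all $n$.
\item[\rm(b)] $\gamma(M)\le\binom{\sigma-1}{2}$.
\item[\rm(c)] $\reg G(M)<\sigma$ and $\sigma(M)\le\binom{\sigma}{2}+1$.
\end{itemize}
\end{proposition}
\begin{proof}
Set $A=G(M)^\circ$ and $\overline M=M/xM$. The modules $A$ and $\wt G(M)$ agree with $G(M)$ in large degrees, and $H^0$ vanishes on both. So $x^*$ is regular on both.

{\bf (a)} For $n\gg0$ we have $I^{n+1}M\cap xM=xI^nM$. Hence $G(\overline M)$ is a quotient of $G(M)/x^*G(M)$ by a submodule of finite length. So is $E$, and therefore $E^\circ\cong G(\overline M)^\circ$.

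For $n\gg0$ the sequence
$$0\longrightarrow M/I^nM\xrightarrow{\ x\ }M/I^{n+1}M\longrightarrow\overline M/I^{n+1}\overline M\longrightarrow0$$
is exact. So for $n\gg0$,
$$\sum_{i\le n}\ell(E_i)=\ell(A_n)=\ell(I^nM/I^{n+1}M)=\ell(\overline M/I^{n+1}\overline M)=\sum_{i\le n}\ell(G(\overline M)_i).$$
Subtracting $\sum_{i\le n}\ell(E^\circ_i)$ from both ends gives $\ell(Z)=\gamma(\overline M)$. Now apply Lemma \ref{gaps} to $0\to Z\to E\to E^\circ\to0$ with $m=\delta(\overline M)$. This proves (a), and also
\begin{equation}\label{regA}
\reg A=\reg E<\sigma.
\end{equation}

{\bf (b)} For $n\gg0$ both $\sum_{i\le n}\ell(G(M)_i)$ and $\sum_{i\le n}\ell(\wt G(M)_i)$ equal $\ell(M/I^{n+1}M)$. So the kernel and cokernel of $G(M)\to\wt G(M)$ have the same length, that is, $\gamma(M)=\ell(W)$.

Apply the snake lemma to multiplication by $x^*$ on \eqref{seqW}. It gives an embedding of $(0:_Wx^*)(-1)$ in $E$. The image has finite length, so it lies in $Z$. Hence $\ell(W_n)\le\ell(W_{n+1})+\ell(Z_{n+1})$ for all $n$. Since $W_n=0$ for $n\gg0$, part (a) yields
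\begin{equation}\label{Wn}
\ell(W_n)\le\ell(Z_{\ge n+1})\le\max\{0,\sigma-1-n\}.
\end{equation}
As $W_0=0$, summing over $n\ge1$ proves (b).

{\bf (c)} By \eqref{Wn}, $W_n=0$ for $n\ge\sigma-1$. By \ref{W}, $H^0(G(M))_n=0$ for $n\ge\sigma-2$. With \eqref{regA} this gives $\reg G(M)<\sigma$. Finally $\delta(M)\le\sigma$ by \eqref{regA}, so
\[\sigma(M)\le\sigma+\binom{\sigma-1}{2}=\binom{\sigma}{2}+1.\qedhere\]
\end{proof}

\section{The case when $I$ is $\m$-primary}
\noindent In this section we prove the upper bounds.

\begin{s}\label{beta}
On the positive integers the function $y\mapsto\binom y2+1$ is strictly increasing and is at least $y$. For $y\ge2$ it is at most $y^2/2$. Hence $\beta_d(D)$ is nondecreasing in $d$, and
$$\beta_d(D-h)+h\le\beta_d(D)\quad(0\le h<D),\qquad \beta_d(D)\le2(D/2)^{2^{d-1}}\quad(D\ge2).$$
In particular $\beta_d(D)\le D^{2^{d-1}}$ for all $D\ge1$.
\end{s}

\begin{theorem}\label{regbound}
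Let $M\ne0$, $d=\dim M$ and $D=D(I,M)$. Then $\sigma(M)\le\beta_{d+1}(D)$. If $d\ge1$, then
$$\reg G(M)<\beta_d(D).$$
\end{theorem}
\begin{proof}
We use induction on $d$. If $d=0$, then $\sigma(M)=\ell(M)=\beta_1(D)$.

Let $d\ge1$. Set $H=H^0_\m(M)$, $h=\ell(H)$ and $N=M/H$. By \ref{extdeg} there is an $N$-superficial element $x$ with $D(I,N/xN)\le D-h$. By induction $\sigma(N/xN)\le\beta_d(D-h)$. So Proposition \ref{step}(c) gives
$$\reg G(N)<\beta_d(D-h),\qquad\sigma(N)\le\beta_{d+1}(D-h).$$
The first term of the exact sequence
\begin{equation}\label{seqH}
0\longrightarrow\bigoplus_{n\ge0}\frac{H\cap I^nM}{H\cap I^{n+1}M}\longrightarrow G(M)\longrightarrow G(N)\longrightarrow0
\end{equation}
has length $h$. Hence $G(M)^\circ=G(N)^\circ$ and $\sigma(M)=\sigma(N)+h$. Lemma \ref{gaps} gives $\reg G(M)<\beta_d(D-h)+h$. Both assertions now follow from \ref{beta}.
\end{proof}

We can now prove our main result. Note that $N$, $\q$ and $C$ in \ref{setup} do not depend on the $\m$-primary ideal $I$.

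\begin{theorem}\label{main}
Let $(R,\m)$ be local with infinite residue field, $I$ an $\m$-primary ideal and $J$ a reduction of $I$. Let $\dim M=d\ge1$, let $\q$ and $C$ be as in \ref{setup}, and set $D=\max\{D(I,M),D(I,C)\}$. Then
\begin{itemize}
\item[\rm(a)] $r(I^{n+1},M)=J\cdot r(I^n,M)+\q$ for all $n\ge\beta_d(D)$.
\item[\rm(b)] $r(I^n,M)=(I^{n+k}M:I^kM)$ for all $n\ge1$ and all $k\ge\beta_d(D(I,M))$.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf (a)} The modules $N$ and $C$ have dimension at most $d$ and extended degree at most $D$. So $\reg G(N)$ and $\reg G(C)$ are less than $\beta_d(D)$, by Theorem \ref{regbound} and \ref{beta}. (If $C$ has finite length, use $\reg G(C)<\ell(C)$.) Now apply Theorem \ref{general}.

{\bf (b)} Both $\reg G(M)$ and $\reg G(N)$ are less than $k$. The first term of \eqref{seqH} lies in $H^0(G(M))$, so it vanishes in degrees $\ge k$. Thus $H\cap I^kM=0$. Let $a\in r(I^n,M)$. By \eqref{pull} and \eqref{rho}, $aI^kN\subseteq\wt{I^{n+k}N}=I^{n+k}N$. Therefore
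\[aI^kM\subseteq(I^{n+k}M+H)\cap I^kM=I^{n+k}M.\qedhere\]
\end{proof}

\begin{corollary}\label{CM}
Let $R$ be any Cohen-Macaulay local ring of dimension $d\ge1$, and let $I$ be $\m$-primary with $e=e(I)\ge2$. If $k\ge2(e/2)^{2^{d-1}}$, then $\wt{I^k}=I^k$, $\wt{I^{k+1}}=J\wt{I^k}$ for every reduction $J$ of $I$, and $\wt{I^n}=(I^{n+k}:I^k)$ for all $n\ge1$.
\end{corollary}
\begin{proof}
The faithfully flat extension $R\to R[X]_{\m R[X]}$ preserves $d$ and $e$ and commutes with colons. So we may assume that the residue field is infinite. Take $M=R$ and $C=0$, and use \eqref{rho} and Theorems \ref{regbound} and \ref{main}.
\end{proof}

\begin{remark}
For fixed $M$ there is a constant $c$ such that Theorem \ref{main} holds with $n,k\ge(c\,\ell(R/I))^{2^{d-1}}$, for all $\m$-primary $I$. Indeed, by their recursive definition $\hdeg(I,M)$ and $\hdeg(I,C)$ are sums of multiplicities $e(I,E)$ of finitely many $\widehat R$-modules $E$ which do not depend on $I$. Each $E$ is a quotient of a free module over $S=\widehat R/\ann E$, and Lech's inequality \cite{Le} gives $e(I,S)\le(\dim S)!\,e(\m,S)\,\ell(R/I)$.
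\end{remark}

\section{Ideals Associated with a Graded Module}
\noindent In this section we construct ideals whose Ratliff-Rush filtrations reproduce $H^0(E)$ for a given graded module $E$ over a polynomial ring. From now on $K$ is any field. We say that $E$ has a \emph{presentation of type $(m,s;c)$} if it is given by $m$ generators of degree $0$ and $s$ relations of degree $c$.

The first lemma turns elements in the top degrees of $H^0$ into generators of $H^0$.

\begin{lemma}\label{sharp}
Let $P'$ be a polynomial ring over $K$ with homogeneous maximal ideal $\n'$, and let $\mu_1,\dots,\mu_\nu$ be its monomials of degree $c\ge1$. Let $E$ be a $P'$-module with a presentation of type $(m,s;c)$. Over $P'[w]$ set
$$E^\sharp=\big(E[w]\oplus E[w]^\nu\big)\big/\{(w^c\xi,-\mu_1\xi,\dots,-\mu_\nu\xi):\xi\in E[w]\}.$$
Then $E^\sharp$ has a presentation of type $((\nu+1)m,\,(\nu+1)s+m;\,c)$, and
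$$H^0(E^\sharp)=\bigoplus_{0\le i<c}w^i\,(0:_E(\n')^c).$$
\end{lemma}
\begin{proof}
The type of the presentation is clear. As a $P'$-module, $E^\sharp=\bigoplus_{i<c}w^iE\oplus E[w]^\nu$. It is graded by the degree in $w$, if we place $E^\nu$ in degree $c$. Multiplication by $w$ is injective on $E[w]^\nu$, and $w^{c-i}\cdot w^i\xi=(\mu_1\xi,\dots,\mu_\nu\xi)$ for $\xi\in E$. So the stated module is the $w$-torsion of $E^\sharp$. It has finite length, hence equals $H^0(E^\sharp)$.
\end{proof}

\begin{proposition}\label{realize}
Let $P=K[X_1,\dots,X_v]$ with $v\ge2$ and $\n=(X_1,\dots,X_v)$. Let $E$ have a presentation of type $(m,s;2)$ with $m,s\ge1$, and set $p=(2sv+1)m$. There is an $\m$-primary ideal $I$ of $R=K[[X_1,\dots,X_v,a,b]]$ with $e(I)=2^{v+2}p^2$ such that the following hold for all $k,n\ge1$.
\begin{itemize}
\item[\rm(a)] If $\n^{2k}\cdot H^0(E)_0\ne0$, then $\wt I\ne(I^{k+1}:I^k)$.
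\item[\rm(b)] If $H^0(E)_{2n}\not\subseteq\n^2H^0(E)$, then $\wt{I^{n+1}}\ne I\,\wt{I^n}$.
\end{itemize}
\end{proposition}
\begin{proof}
We work in $S=P[a,b]$, bigraded by $\deg X_l=(1,0)$ and $\deg a=\deg b=(0,1)$. Our ideal will be bihomogeneous and of finite colength, so the assertions pass to the completion $R$.

\emph{The construction.} Write $E=F/U$, where $F$ has basis $e_1,\dots,e_m$ and $U$ is generated by
$$f_i=\sum_{l=1}^v\sum_{j=1}^mX_l\lambda_{ilj}e_j\qquad(1\le i\le s),\quad\lambda_{ilj}\in P_1.$$
Let $\alpha_{il}$, for $1\le i\le s$ and $1\le l\le v$, be the numbers $0,m,\dots,(sv-1)m$ in some order. Set $c=2svm=p-m$, $[u]=a^ub^{p-u}$ and $\langle u\rangle=a^ub^{2p-u}$. Define
$$g_i=\sum_lX_l[\alpha_{il}],\qquad g_i'=\sum_{l,j}\lambda_{ilj}[c+j-\alpha_{il}],$$
and let $V\subseteq S_{(*,p)}$ be the $P$-module that they generate. These elements involve pairwise disjoint sets of monomials $[u]$, so $V$ is free. As $v\ge2$, we get $H^0(S_{(*,p)}/V)=0$.

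Let $\pi\colon S_{(*,2p)}\to F$ be the $P$-linear surjection which sends $\langle c+j\rangle$ to $e_j$ for $1\le j\le m$ and kills every other $\langle u\rangle$. Then
\begin{equation}\label{prod}
\pi(g_ig_{i'})=\pi(g'_ig'_{i'})=0,\qquad \pi(g_ig'_i)=f_i,\qquad \pi(g_ig'_{i'})=0\ \text{ if }i\ne i'.
\end{equation}
Indeed, the exponents $u$ occurring in $g_ig_{i'}$ are less than $c$, and those in $g'_ig'_{i'}$ exceed $c+m$. Also $c+j+\alpha_{il}-\alpha_{i'l'}$ lies between $c+1$ and $c+m$ only if $(i,l)=(i',l')$.

Let $B$ be the ideal of $S$ generated by the $\langle u\rangle$ killed by $\pi$, namely those with $0\le u\le p-m$ or $p<u\le2p$. Since $p\ge2m$, every integer from $0$ to $4p$ is a sum of two such $u$. Thus $B^2=(a,b)^{4p}$. Set
$$I=\n^2S+VS+B.$$
Give $X_l$ weight $p$, and give $a,b$ weight $1$. All the generators of $I$ have weight $2p$. So $(X_1^2,\dots,X_v^2,a^{2p},b^{2p})$ is a reduction of $I$, and $e(I)=2^{v+2}p^2$. The larger ideal $Q=\n^2S+B$ is also a reduction.

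\emph{The powers of $I$.} The part of $I^{n+1}$ of weight $2p(n+1)$ is spanned over $K$ by products of $n+1$ generators. Sorting these by bidegree and using \eqref{prod}, we get for $n\ge0$
\begin{equation}\label{powers}
(I^{n+1})_{(2n+1,p)}=V_{2n+1},\qquad (I^{n+1})_{(2n,2p)}=\{\xi\in S_{(2n,2p)}:\pi(\xi)\in U\}.
\end{equation}
For $\xi\in S_{(2n,2p)}$ let $\bar\xi\in E_{2n}$ be the class of $\pi(\xi)$. Every element of $E_{2n}$ has this form. Since $\n^{2k}\subseteq I^k$, \eqref{powers} gives
\begin{equation}\label{colon}
\xi\in(I^{n+1+k}:I^k)\ \Longrightarrow\ \n^{2k}\bar\xi=0.
\end{equation}
Conversely, suppose $\n^{2k}\bar\xi=0$. Then $\xi\n^{2k}\subseteq I^{n+1+k}$ by \eqref{powers}. Moreover $\xi B\subseteq\n^{2n}(a,b)^{4p}=\n^{2n}B^2\subseteq I^{n+2}$. So $\xi Q^k\subseteq I^{n+1+k}$. As $I^{k+r}=Q^kI^r$ for $r\gg0$, we get $\xi\in\wt{I^{n+1}}$. Thus
\begin{equation}\label{RR}
\xi\in\wt{I^{n+1}}\iff\bar\xi\in H^0(E).
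\end{equation}

{\bf (a)} This follows from \eqref{colon} and \eqref{RR} with $n=0$.

{\bf (b)} The component of $I\,\wt{I^n}$ of bidegree $(2n,2p)$ is
$$P_2\cdot(\wt{I^n})_{(2n-2,2p)}+V_1\cdot(\wt{I^n})_{(2n-1,p)}+B_{(0,2p)}\cdot(\wt{I^n})_{(2n,0)}.$$
Under $\xi\mapsto\bar\xi$ the first summand maps into $\n^2H^0(E)$, by \eqref{RR}, and the third maps to zero. If $\eta\in(\wt{I^n})_{(2n-1,p)}$, then $\n^{2k}\eta\subseteq V$ for some $k$ by \eqref{powers}, and so $\eta\in V$. By \eqref{prod} the second summand also maps to zero. On the other hand, $(\wt{I^{n+1}})_{(2n,2p)}$ maps onto $H^0(E)_{2n}$ by \eqref{RR}.
\end{proof}

Let $J$ be a minimal reduction of $I$, with reduction number $r_J(I)$. Rossi and Swanson \cite[4.6]{RS} asked whether $\wt{I^{n+1}}=J\wt{I^n}$ for all $n\ge r_J(I)$. This holds for $\m$-primary ideals in two-dimensional Cohen-Macaulay rings, see \cite{RS} and \cite[2.1]{MS}; the question is also treated in \cite{Ma}. A simpler version of the construction above shows that it fails in dimension three. In fact no function of $r_J(I)$ gives a bound there.

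\begin{example}\label{dim3}
Let $m\ge3$. Let $E$ be the graded $K$-dual of $K[x,y]/(x,y)^m$, shifted so that it is generated in degree $0$. It has generators $e_1,\dots,e_m$ and relations $xe_1=0$, $ye_i=xe_{i+1}$, $ye_m=0$. Its socle is $K$, in degree $m-1$. Apply Lemma \ref{sharp} with $c=1$. Over $P=K[x,y,w]$, with $\n=(x,y,w)$, we get $E^\sharp=F/U$, where $F$ is free and $U$ is generated by $f_1,\dots,f_s\in F_1$. The module $H^0(F/U)$ is $K$, in degree $m-1$.

Let $V$ be free with basis $g_1,\dots,g_s$. Make $P\oplus V\oplus F$ a commutative $P$-algebra by
$$g_i^2=f_i,\qquad g_ig_j=0\ \ (i\ne j),\qquad F\cdot(V\oplus F)=0.$$
It is associative because all triple products in $V\oplus F$ vanish. Its localization $R$ at $\n$ is local, and is finite and free over $P_\n$. So $R$ is Cohen-Macaulay of dimension $3$. Let $J=\n R$ and $I=J+(g_1,\dots,g_s)$. Before localizing, we have for $n\ge1$
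$$I^n=\n^n\oplus\n^{n-1}V\oplus(\n^nF+U_{n-1}).$$
Hence $r_J(I)=2$. As $J$ is a reduction, $\wt{I^n}=\bigcup_k(I^{n+k}:J^k)$. Computing this in each summand gives $\wt{I^n}/I^n\cong H^0(F/U)_{n-1}$. So $\wt{I^n}\ne I^n$ exactly when $n=m$, and
$$\wt{I^m}\ne I^m=J\,\wt{I^{m-1}}.$$

Here $\wt{I^2}=I^2$. So the example also shows that \cite[Proposition 3.1]{MP}, which asserts that the equality $\wt{I^n}=I^n$ persists once it holds for some $n\ge r_J(I)$, has to be restricted to dimension two.
\end{example}

\section{A Doubly Exponential Lower Bound}
\noindent In this section we construct a module with a small presentation to which Proposition \ref{realize} applies with very large $k$ and $n$. We use the recursive counting method of Lipton \cite{Lip} and of Mayr and Meyer \cite{MM}, which Bayer and Stillman \cite{BaS} applied to syzygies. Yap's version \cite{Y} spends about two variables to square the count. The version below spends three to cube it.

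\begin{s}
A \emph{network} is a finite graph, possibly with multiple edges, in which each edge joins two distinct vertices and is labelled by a monomial at each end. A \emph{state} is a pair $(u,\mu)$, where $u$ is a vertex and $\mu$ is a monomial. The monomial may involve variables that occur in no label. An edge with label $\alpha$ at $u$ and $\alpha'$ at $u'$ allows a move between $(u,\alpha\nu)$ and $(u',\alpha'\nu)$, in either direction, for every monomial $\nu$. Read from $u$ to $u'$, this edge is written $(\alpha\to\alpha')$. Two states are \emph{equivalent} if a sequence of moves joins them.
\end{s}

\begin{lemma}\label{network}
Let $L\ge2$, $j\ge0$ and $A_j=\{x_i,y_i,z_i:1\le i\le j\}$. For each variable $t\notin A_j$ there is a connected network $\Gamma_j(t)$ with at most $8^jL$ edges, with labels in $A_j\cup\{1,t\}$, and with two vertices $u_0\ne u_1$ that satisfy the following.

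Let $u\in\{u_0,u_1\}$ and let $\mu$ involve no variable of $A_j$. Then the states at $u_0$ or $u_1$ equivalent to $(u,\mu)$ are the same as in the network consisting of the single edge $(1\to t^{L^{3^j}})$ from $u_0$ to $u_1$.
\end{lemma}
\begin{proof}
For $\Gamma_0(t)$ take a path of $L$ edges $(1\to t)$.

Assume the lemma for $j$, and let $t\notin A_{j+1}$. Set $n=L^{3^j}$ and write $x,y,z$ for $x_{j+1},y_{j+1},z_{j+1}$. Let $\Delta$ consist of vertices $u_0,o,u_1$ and the following four paths, with disjoint interiors:
$$\begin{array}{lll}
\text{(i)}&\text{from $u_0$ to $o$:}&(1\to y^n),\ (1\to y^n);\\
\text{(ii)}&\text{from $o$ to $o$:}&(y\to x),\ (1\to t^n);\\
\text{(iii)}&\text{from $o$ to $o$:}&(x^n\to1),\ (1\to y^n),\ (y\to z);\\
\text{(iv)}&\text{from $o$ to $u_1$:}&(y^n\to1),\ (z^n\to1).
\end{array}$$
Fix $\tau\in\mathbb Z$ and a monomial $\nu$ involving no variable of $A_{j+1}\cup\{t\}$. Consider those of the following states in which all exponents are nonnegative:
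$$(u_0,\nu t^\tau),\qquad(o,\ \nu x^iy^{2n-i-l}z^lt^{\tau+ni+n^2l}),\qquad(u_1,\nu t^{\tau+n^3}).$$
This set is closed under running through any of the four paths in either direction. Indeed, (ii) changes $(i,l)$ by $(1,0)$, and (iii) changes it by $(-n,1)$. To run through (i) from $o$ we need the factor $y^{2n}$, which forces $i=l=0$. To run through (iv) from $o$ we need $y^nz^n$, which forces $i=0$ and $l=n$. A sequence of moves that enters a path and leaves it by the same end restores the monomial.

If $\tau\ge0$, the listed states at $u_0$ and $u_1$ are equivalent. To see this, first run through (i). Then repeat $n$ times the following: (ii) $n$ times, and (iii) once. Finish with (iv). Thus $\Delta$ has the required property, with the exponent $n^3=L^{3^{j+1}}$.

Seven edges of $\Delta$ have labels $1$ and $X^n$, with $X\in\{x,y,z,t\}$. Replace each of them by a copy of $\Gamma_j(X)$, putting the vertex $u_0$ of the copy at the end labelled $1$. Call the result $\Gamma_{j+1}(t)$. It has at most $7\cdot8^jL+2\le8^{j+1}L$ edges.

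Consider a sequence of moves in $\Gamma_{j+1}(t)$ between vertices of $\Delta$, starting from a monomial free of $A_j$. Cut it at its visits to the vertices of $\Delta$. Each piece is an unreplaced edge or lies in one copy. Apply the induction hypothesis to the pieces in turn. Each has the effect of a move of $\Delta$ or has no effect, and so it ends with a monomial free of $A_j$. Conversely, each move of $\Delta$ on such monomials can be carried out in $\Gamma_{j+1}(t)$. So $\Gamma_{j+1}(t)$ inherits the property from $\Delta$.
\end{proof}

\begin{theorem}\label{lower}
Let $d\ge5$, $L\ge2$, $j=\lfloor(d-5)/3\rfloor$ and $T=L^{3^j}$. Let $R$ be the power series ring in $d$ variables over a field $K$. There is an $\m$-primary ideal $I$ of $R$ with $e(I)\le2^{11d}L^4$ such that
\begin{itemize}
\item[\rm(a)] $\wt I\ne(I^{T+1}:I^T)$.
\item[\rm(b)] $\wt{I^{n+1}}\ne I\,\wt{I^n}$ for some $n\ge T$.
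\end{itemize}
In particular $\reg G_I(R)>T$.
\end{theorem}
\begin{proof}
Let $P'$ be a polynomial ring in $d-3$ variables, among which are $A_j$, $t$ and $h$. Let $\Gamma'$ be obtained from $\Gamma_j(t)$ by changing every label $1$ to $h$. Let $E$ be the $P'$-module with a generator $e_u$ of degree $0$ for each vertex $u$, and with the relations
$$\alpha^2e_u=(\alpha')^2e_{u'}\quad\text{for each edge $(\alpha\to\alpha')$ of $\Gamma'$ from $u$ to $u'$},$$
$$X^2e_{u_0}=0\quad\text{for each variable }X\ne h,\qquad h^2e_{u_1}=0.$$

\emph{The module $P'e_{u_0}$ has finite length.} A sequence of moves in $\Gamma_j(t)$ joins $(u_0,1)$ to $(u_1,t^T)$. If $k$ exceeds all the degrees occurring in it, homogenizing with $h$ gives a sequence in $\Gamma'$ from $(u_0,h^k)$ to $(u_1,t^Th^{k-T})$. So $h^{2k}e_{u_0}=t^{2T}h^{2(k-T)}e_{u_1}=0$. The squares of the other variables kill $e_{u_0}$ by definition.

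\emph{We have $h^{2T}e_{u_0}\ne0$.} Let $\mathcal C$ be the equivalence class of $(u_0,h^T)$ in $\Gamma'$. All its monomials have degree $T$, and setting $h=1$ turns moves of $\Gamma'$ into moves of $\Gamma_j(t)$. By Lemma \ref{network}, the only possible states of $\mathcal C$ at $u_0$ or $u_1$ are $(u_0,h^T)$ and $(u_1,t^T)$.

Define a $K$-linear form $\psi$ on the free module with basis $\{e_u\}$ as follows. It is $1$ on $\mu^2e_u$ for $(u,\mu)\in\mathcal C$, and $0$ on all other monomials. By the previous paragraph, $\psi$ kills all multiples of the monomial relations. If $\psi(\nu\alpha^2e_u)=1$ for a monomial $\nu$, then $\nu=\nu_0^2$ with $(u,\alpha\nu_0)\in\mathcal C$. So $(u',\alpha'\nu_0)\in\mathcal C$ and $\psi(\nu(\alpha')^2e_{u'})=1$. By symmetry $\psi$ kills all multiples of the binomial relations too. Thus $\psi$ is defined on $E$, and it takes the value $1$ on $h^{2T}e_{u_0}$.

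\emph{The ideal.} Let $P=P'[w]$, which has $v=d-2$ variables. Form $E^\sharp$ as in Lemma \ref{sharp} with $c=2$. Let $I$ be the ideal that Proposition \ref{realize} associates with
$$E^*=E[w]/w^2E[w]\ \oplus\ E^\sharp.$$
The element $e_{u_0}$ of the first summand lies in $H^0(E^*)_0$ and is not killed by $h^{2T}$. This gives (a).

Let $n$ be the largest integer with $(P'e_{u_0})_{2n}\ne0$, and let $\xi$ be a nonzero element of this component. Then $n\ge T$ and $(\n')^2\xi=0$. So $\xi\in H^0(E^\sharp)_{2n}$ by Lemma \ref{sharp}. Consider the projection $E^*\to E^\sharp\to E$ which sends $w$ and $E[w]^\nu$ to zero. It fixes $\xi$. It maps $H^0(E^*)$ into $(0:_E(\n')^2)$, so it kills $\n^2H^0(E^*)$. Hence $\xi\notin\n^2H^0(E^*)$, which gives (b). By \eqref{rho}, (b) implies $\reg G_I(R)>T$.

\emph{The multiplicity.} The module $E$ has at most $8^jL+1$ generators and at most $8^jL+d-3$ relations. Both numbers are at most $d\,2^{d-5}L$. So $E^*$ has a presentation of type $(m,s;2)$ with
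$$m,s\le\Big(\binom{d-2}{2}+4\Big)d\,2^{d-5}L\le d^3\,2^{d-6}L\le4^dL.$$
Therefore $p=(2sv+1)m\le2d\cdot16^dL^2\le2^{5d}L^2$, and $e(I)=2^dp^2\le2^{11d}L^4$.
\end{proof}

Letting $L\to\infty$ with $d$ fixed gives $c_d\ge3^j/4$. Corollary \ref{CM} gives $c_d\le2^{d-1}$.

\section{Application to Hilbert Coefficients}
\noindent In this section $R$ and $I$ are as in section four, and $\dim M=d\ge1$. The Hilbert coefficients $e_k=e_k^I(M)$ are defined by
$$\ell(M/I^{n+1}M)=\sum_{k=0}^d(-1)^ke_k\binom{n+d-k}{d-k}\quad\text{for }n\gg0.$$
Set $D=D(I,M)$. Extending \cite{RTV}, Dung and Hoa \cite{DH} proved that $|e_k|\le(D+1)^{3k!-k+1}$ for $k\ge2$. The factorial can be removed here as well.

\begin{theorem}
For $0\le k\le d$ we have
$$|e_k|\le\sum_{i=0}^k\binom{\beta_{i+1}(D)}{k-i+1}<2D^{2^k}.$$
\end{theorem}
\begin{proof}
Set $M_d=M$. For $i=d,\dots,1$ put $N_i=M_i/H^0_\m(M_i)$ and $M_{i-1}=N_i/x_iN_i$, with $x_i$ as in \ref{extdeg}(b). Let $A_i=G(M_i)^\circ$; so $A_0=0$, and $A_i=G(N_i)^\circ$ for $i\geq1$. Set $Z_{i-1}=H^0(A_i/x_i^*A_i)$ and $Z_d=H^0(G(M))$. Theorem \ref{regbound} gives $\sigma(M_i)\le\beta_{i+1}(D)$. So by Proposition \ref{step}(a) for $i<d$, and by Lemma \ref{gaps} for $i=d$,
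\begin{equation}\label{tails}
\ell\big((Z_i)_{\ge n}\big)\le\max\{0,\beta_{i+1}(D)-n\}.
\end{equation}
Write $H_E(z)$ for the Hilbert series of $E$. By Proposition \ref{step}(a), $(1-z)H_{A_i}=H_{A_{i-1}}+H_{Z_{i-1}}$. Hence
$$(1-z)^dH_{G(M)}(z)=\sum_{i=0}^d(1-z)^iH_{Z_i}(z).$$
The coefficient of $(z-1)^k$ in this polynomial is $e_k$. Thus
$$e_k=\sum_{i=0}^k(-1)^i\sum_{n\ge0}\binom{n}{k-i}\ell\big((Z_i)_n\big).$$
Since $\binom{n}{k-i}$ is nondecreasing in $n$, partial summation and \eqref{tails} bound the inner sum by
$$\sum_{0\le n<\beta_{i+1}(D)}\binom{n}{k-i}=\binom{\beta_{i+1}(D)}{k-i+1}.$$
This is at most $D^{2^k}/(k-i+1)!$, because $\beta_{i+1}(D)\le D^{2^i}$ and $2^i(k-i+1)\le2^k$. Summing over $i$ completes the proof.
\end{proof}

The question at the end of \cite{PZ} asks whether $e_1-e_0+\ell(M/IM)$ has a lower bound independent of $I$ when $d\ge2$. In general it does not.

\begin{example}
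Let $R=K[[x,y]]$, $M=R\oplus R/(y^2)$ and $I=(x^n,y)$. Then $e_0=n$, $e_1=-e(I,R/(y^2))=-2n$ and $\ell(M/IM)=2n$. So $e_1-e_0+\ell(M/IM)=-n$.
\end{example}

Theorems \ref{main} and \ref{lower} place every limit point of $c_d^{1/d}$ between $3^{1/3}$ and $2$. We end with what they leave open.

\medskip
\noindent{\bf Question:} \emph{Does $\lim_{d\to\infty}c_d^{1/d}$ exist, and if so what is its value?}

\end{document}
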